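# Identical Point Vortices: Periodic Orbits with Arbitrary Braids

Claude

*Autonomous unpublished manuscript*

## Abstract

Smith computed some 13,000 periodic orbits of three and four identical point vortices and classified them by braid type. Every braid he found was positive, and he left open whether this persists for more vortices. We prove that it does not, and that the braid of a subgroup of the vortices is subject to no restriction at all. For each $k$ there is an $N$ such that every braid on $k$ strands is traced by an isolated group of $k$ vortices in an exactly periodic motion of $N$ identical vortices. The number $N$ does not depend on the braid, and the admissible values of $N$ have density one. It follows that identical vortices can have negative linking numbers, that every pseudo-Anosov pure braid occurs as a Thurston–Nielsen component, and that topologically chiral periodic orbits exist.

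## 1 Introduction and Summary

### 1.1 Point of View and Main Ideas

A periodic motion of point vortices traces a closed braid, and this braid constrains how the surrounding fluid is stirred. Boyland, Stremler and Aref [2] determined the braids of three vortices with zero total strength. Smith [1] studied identical vortices numerically for $N=3$ and $N=4$, and sorted their periodic orbits by Thurston–Nielsen decomposition. He asked which braid types the dynamics allows. Two specific questions were whether the positivity seen in his data extends to larger $N$, and whether topologically chiral orbits exist [1, §6.2].

Rigorous work on like-signed vortices has produced choreographies [3], relative periodic orbits [4], and motions of nested clusters [5, 6, 7]. In the gravitational problem there are cabled braids [8], pseudo-Anosov families [9], and a realization theorem for three bodies modulo rotation [10]. Vortices can also be steered with great freedom by an external control [11, 12]. We know of no earlier result that realizes arbitrary braids by freely moving vortices.

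Let $B_k$ be the braid group. Its generators $\sigma_j$ are counterclockwise exchanges, the sense in which two positive vortices revolve, and $\Delta^2$ is the full twist.

**Theorem.** *For $k\ge2$ and $n\ge3$ there is an $N_0(k,n)$ with the following property. Let $N\ge N_0$ with $N\equiv0$ or $1\pmod n$, and let $\beta\in B_k$ be arbitrary. Then there are a motion of $N$ identical positive vortices in the plane, a time $t_*>0$, and a rigidly rotating closed topological disc $D(t)$ with $D(t_*)=D(0)$, such that:*

1. *at all times $k$ vortices lie in the interior of $D(t)$, and the others lie outside $D(t)$;*
2. *at time $t_*$ each outer vortex has returned to its initial position, and the inner vortices have returned as a set;*
3. *the braid of the inner vortices over $[0,t_*]$ is conjugate to $\beta$.*

Both the periodicity and the braid refer to the fixed frame. In particular $\beta$ is obtained exactly, and not merely up to full twists.

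The construction has four ideas. Two heavy polygonal rings in $1:2$ resonance create a weak wave at their centre, and this wave can be made to turn backwards. Two further rings produce a homoclinic tangle in the wave. Light vortices queue at the saddle of the tangle, and the order in which they rejoin the queue spells out the braid. Finally, the heavy vortices are split into clusters of identical ones, and a maximum principle closes all the fast phases, however long the braid is.

Several ingredients are borrowed. Reading braids from symbolic dynamics goes back to Birman and Williams [13], and Ghrist [14] showed that one hyperbolic set can carry all links. Splitting vortices into close pairs is Khanin's device [5], and we use the pair coordinates of Smith and Boghosian [15]. Extremizing a broken action with a priori bounds is in the spirit of Bernstein and Katok [16].

### 1.2 Structure of the Paper

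Section 2 describes the ring equations and the resonant wave. Section 3 finds the braids in a limiting model. Section 4 gives a criterion for exact periodic orbits, verifies it for unequal strengths, and shows that it survives the splitting of a vortex. Section 5 proves the theorem and answers Smith's two questions. Section 6 lists what remains open.

## 2 Point Vortex Model

### 2.1 Hamiltonian Structure

After rescaling time by $2\pi$, vortices of strengths $\Gamma_j$ at $z_j\in\mathbb C$ obey

$$\dot z_j=i\sum_{l\ne j}\frac{\Gamma_l}{\bar z_j-\bar z_l}.\tag{1}$$

Fix $n\ge3$ and put $\Omega=(n-1)/2$. A *ring* consists of $n$ vortices of strength $\Gamma_j$ at the points $e^{2\pi il/n}z_j$. Configurations made of rings and a central vortex of strength $\Gamma_0\ge0$ are invariant under (1). They form a Hamiltonian system with angles $\arg z_j$, conjugate actions $\Gamma_j|z_j|^2/2$, and

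$$H=\sum_j\Gamma_j(\Gamma_0+\Omega\Gamma_j)\log|z_j|+\sum_{j<l}\Gamma_j\Gamma_l\log|z_j^n-z_l^n|.\tag{2}$$

Our sign convention is $\dot\varphi=\partial_IH$, $\dot I=-\partial_\varphi H$ for an angle $\varphi$ with action $I$. Equation (1) also makes sense for a ring of strength zero, which is passively advected.

### 2.2 Averaging

**Lemma 1.** *Let $dv/d\theta=\varepsilon V_\varepsilon(v,\theta)$, where the $V_\varepsilon$ have a common period in $\theta$ and converge in $C^2$ on compact sets to $V_0$. Then the solution map from $\theta_0$ to $\theta_0+s/\varepsilon$ converges in $C^1$ to the time-$s$ map of the $\theta$-average of $V_0$. The convergence is uniform in $\theta_0$, and on compact sets of $(v,s)$ for which the averaged solution exists.*

This is the first-order averaging theorem [17], applied to the system together with its variational equation.

We combine it with the implicit function theorem. Suppose a system of equations converges in $C^1$, uniformly over a compact set of parameters. Then a continuous family of nondegenerate solutions of the limit persists. The new solutions are nondegenerate and locally unique, and hence smooth in the parameters. They converge in $C^1$ with respect to any parameter in which the equations do.

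### 2.3 Two Rings

Two rings form an integrable system, since the sum $\mathcal L$ of their actions is conserved. Their leading interior and exterior multipole coefficients are

$$b=\Gamma_1z_1^{-n}+\Gamma_2z_2^{-n},\qquad q=\Gamma_1z_1^n+\Gamma_2z_2^n .$$

**Lemma 2.** *For $\Gamma_0=0$ and suitable $\Gamma_1,\Gamma_2>0$, there is an invariant torus with $\max|z_1|<\min|z_2|$, and there are action-angle coordinates $(I,\varphi)$ near it, such that:*

1. *a rotation of the plane adds its angle to both $\varphi_1$ and $\varphi_2$;*
2. *the frequencies on the torus are $(\Omega,2\Omega)$, the Hessian $M=\partial_I^2H$ is negative definite there, and $M_{22}\ne2M_{12}$;*
3. *on the torus, $be^{in(2\varphi_1-\varphi_2)}$ and $qe^{-in\varphi_2}$ are functions of $\varphi_2-\varphi_1$ with positive means $b_0$ and $q_0$.*

*Proof.* Take $\Gamma_1=1$ and $\Gamma_2=2R^2$, and work near $|z_1|=|z_2/R|=1$. As $R\to\infty$, the equations for $(z_1,z_2/R)$ converge smoothly to two uncoupled rotations, with angular velocities $\Omega/|z_1|^2$ and $2\Omega/|z_2/R|^2$.

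The integrals $\mathcal L/R^4$ and $H-(2\Omega R^4+nR^2)\log\mathcal L$ converge smoothly, up to an additive constant, to

$$|z_2/R|^2\qquad\text{and}\qquad\Omega\log|z_1|-\Omega|z_1|^2/|z_2/R|^2 .$$

These limits are independent near the chosen radii, so the invariant tori converge smoothly. Define $I_1,I_2$ by the cycles on which $z_1$ or $z_2$ makes one turn. Then $I_1+I_2=\mathcal L$, which gives statement 1.

As functions of $(I_1,I_2/R^4)$, the frequencies converge in $C^1$ to $(\Omega/(2I_1),\,2\Omega R^4/I_2)$. For large $R$ there is therefore a torus with frequencies $(\Omega,2\Omega)$, on which $M_{11}<0$ and $\det M>0$.

By dilation, the frequencies are homogeneous of degree $-1$ in $I$, so $MI=-(\Omega,2\Omega)$. If $M_{22}=2M_{12}$, this forces $M_{12}=2M_{11}$ and hence $\det M=0$. This proves statement 2.

Motions on the torus have period $2\pi/\Omega$, and over one period they approach uniform rotations as $R\to\infty$. The second ring dominates $q$, so $q_0\ne0$.

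To treat $b$, put $F=\Gamma_2/(z_2^n-z_1^n)$ and $\mu=\Gamma_2R^{-n}$. The equation $\dot z_1=i(\Omega/\bar z_1-n\bar z_1^{\,n-1}\bar F)$ gives

$$\frac d{dt}\big(z_1^{1-n}\bar z_1\big)=in\Big(-\Omega z_1^{-n}+(n-1)(\bar z_1/z_1)^n\bar F+F\Big).$$

Average this identity over a period. The means of $F$ and of $\Gamma_2z_2^{-n}$ are $o(\mu)$. Because of the resonance, the mean of $(\bar z_1/z_1)^n\bar F$ has modulus $\mu(1+o(1))$. Hence $|b_0|=2\mu(1+o(1))\ne0$.

Fix a large $R$. Shifting the origin of $\varphi_2$, and then that of $\varphi_1$, makes $q_0$ and $b_0$ positive. ∎

Near the centre, the averaged stream function thus contains the wave $-b_0\operatorname{Re}(z^ne^{-in\psi})$, where $\psi=2\varphi_1-\varphi_2$. A small detuning turns this wave in either direction.

### 2.4 A Modulated Wave

A third ring will modulate $\psi$. We show in Section 4.3 that the modulation is governed, in a slow time $s$, by

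$$h(Q,P)=\tfrac12P\cdot\widehat MP-\eta\cos nQ_2,\qquad \widehat M=M\oplus(-1),\qquad \psi=2Q_1-Q_2,\tag{3}$$

with $Q,P\in\mathbb R^3$. A prime denotes $d/ds$.

Put $\chi=M_{12}/M_{22}$, so that $\chi\ne\frac12$. The quantities $Q_1'-\chi Q_2'$ and $Q_3'$ are constant, and $Q_2$ obeys the pendulum equation $Q_2''=n\eta|M_{22}|\sin nQ_2$.

Our *reference solution* has $Q(0)=0$ and $P_3=0$. Its pendulum rotates with mean speed $\upsilon>0$, and its $\psi$ has mean speed $\kappa$. Both speeds can be prescribed. Then $P$ has period $2\pi/\upsilon$, and

$$\psi'(s)=\kappa-\eta\,\frac{(2\chi-1)|M_{22}|}{\upsilon}\cos n\upsilon s+O(\eta^2).\tag{4}$$

## 3 Braids

### 3.1 A Homoclinic Loop

In the frame of the wave, the light vortices will be shown to follow the model equation

$$w'=2i\,\partial_{\bar w}K-i\psi'(s)w,\qquad K=\gamma_0\log|w|+A\left(\frac{|w|^{2n-2}}{2n-2}-\frac{\operatorname{Re}w^n}{n}\right),\tag{5}$$

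where $A=1+1/\Omega$.

On the positive real axis, $rK_r=\gamma_0-Ar^n+Ar^{2n-2}$. Fix $\gamma_0>0$ so small that this function has two simple positive roots. The smaller root $r_1$ is a nondegenerate saddle of $K$. Let $r_2>r_1$ be the next point at which $K(r_2)=K(r_1)$.

For $r_1<r<r_2$ we have $K(r)<K(r_1)<K(re^{i\pi/n})$. Also $K(re^{i\phi})$ is even in $\phi$ and strictly increasing on $[0,\pi/n]$. So the saddle level contains a simple loop, lying in

$$r_1\le|w|\le r_2,\qquad|\arg w|<\pi/n .$$

The loop contains no other critical point. For $\psi'=0$ it is therefore a homoclinic orbit $w_0(s)$. It runs counterclockwise, because $K$ is smaller inside.

Choose a closed annular sector $D$, contained in $\{w\ne0,\ |\arg w|<\pi/n\}$, with the loop in its interior.

For $\kappa=0$, the Melnikov function of the perturbation (4) is a nonzero multiple of

$$\int_{\mathbb R}\big(|w_0|^2\big)'\cos n\upsilon(s+s_0)\,ds=n\upsilon\int_{\mathbb R}\big(|w_0|^2-r_1^2\big)\sin n\upsilon(s+s_0)\,ds .$$

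The function $|w_0|^2-r_1^2$ is positive and integrable. For small $\upsilon$ the expression is therefore a nonzero sinusoid in $s_0$, and its zeros are simple.

Fix such a $\upsilon$, and then a small $\eta>0$. By Melnikov's theorem [18, §4.5], equation (5) has a hyperbolic periodic solution $p(s)$ near $r_1$, and a transverse homoclinic solution $w_h(s)$ near a time translate of $w_0$.

### 3.2 A Queue at the Saddle

Define $k$ *letters* by

$$\beta_0=\Delta^2,\qquad\beta_j=\Delta^2\sigma_j^{-1}\quad(1\le j<k).$$

**Lemma 3.** *There is a multiple $T_0$ of $2\pi/\upsilon$ such that the following holds for $\kappa=-2\pi/T_0$. Let $f$ be the time-$T_0$ map of (5), acting on $k$-tuples. Then $f$ has a compact hyperbolic set $\mathcal K$, invariant under permutations, whose tuples consist of distinct solutions lying in the interior of $D$. For each word $\beta_{j_1}\cdots\beta_{j_L}$, some tuple in $\mathcal K$ returns as a set at time $LT_0$ and traces a braid conjugate to that word.*

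*Proof.* **Itineraries.** Let $S$ be a large even multiple of $2\pi/\upsilon$, and call $[iS,(i+1)S]$ the $i$th step. We apply the shadowing lemma [19] to the closure of the homoclinic orbit.

For each $\Sigma\subset\mathbb Z$ it gives a unique solution $w_\Sigma$ with the following behaviour. During step $i$, it stays near $w_h(s-(i+\frac12)S)$ if $i\in\Sigma$, and near $p(s)$ otherwise. These solutions form a compact hyperbolic set in the interior of $D$. They exist, and depend continuously on $(\Sigma,\kappa)$, for $\kappa$ in an interval about zero that is independent of $S$. For $\kappa=0$ the shadowing distance tends to zero as $S\to\infty$.

**The queue.** Arrange $k$ strands in a queue, with position $k$ at the front. In each step the front strand departs, and then rejoins at position 1 or at position 2. We allow any bi-infinite sequence of such moves in which the second kind never occurs twice in succession.

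Each strand then departs with bounded gaps. Assign to it the solution $w_\Sigma$, where $\Sigma$ is its set of departures. Different strands receive different solutions, so they never meet.

**The braid of a move.** We claim that the two moves have the braids

$$a=\sigma_{k-1}\cdots\sigma_2\sigma_1,\qquad a'=\sigma_{k-1}\cdots\sigma_2=a\sigma_1^{-1},$$

read from left to right. By continuity it suffices to check this for $\kappa=0$.

A smooth planar saddle is $C^1$-linearizable [20]. So near $p(s)$ there are time-periodic, positively oriented coordinates with $x_1'=\Lambda x_1$ and $x_2'=-\Lambda x_2$, where $\Lambda>0$. We choose them so that $w_h$ leaves along the positive $x_1$-axis and returns along the positive $x_2$-axis.

Extend these coordinates to the plane by cutting off their nonlinear part. The axes stay close to fixed directions, since $\eta$ is small. The coordinate change is therefore a contractible loop of diffeomorphisms, and it preserves braid types. The unperturbed loop is counterclockwise and avoids the ray $(-\infty,r_1)$. Hence the total change of the polar angle of $w_h$ in the new coordinates is exactly $\pi/2$.

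Near the saddle, the $x_1$-coordinate of a strand equals a positive constant times $(1+o(1))e^{-\Lambda s_{\rm d}}$, where $s_{\rm d}$ is the time left until its next departure. For large $S$, the $x_1$-order is therefore the order of the queue.

During an excursion, the waiting strands are $o(1)$-close to the origin. The part of the excursion outside a fixed neighbourhood of the origin can be deformed to a quarter circle without meeting them. The travelling strand then crosses, in the $x_1$-projection, exactly those strands that will depart before it does again. It passes each from right to left with the larger value of $x_2$, which is a positive crossing. This proves the claim.

**The letters.** The braid relations give $a^k=\Delta^2$ and $a^{-1}\sigma_ja=\sigma_{j+1}$. Hence

$$a^k=\beta_0,\qquad a^{k-j}a'a^{j-1}=\beta_j\quad(1\le j<k).$$

Each of these words has $k$ moves and begins with $a$, so they can be concatenated freely. Put $T_0=kS$, with $S$ so large that $\kappa=-2\pi/T_0$ is allowed. Let $\mathcal K$ consist of the initial tuples, in every order, that arise from bi-infinite concatenations. It is compact by continuity of the coding. Periodic words return as sets by uniqueness in the shadowing lemma. ∎

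**Lemma 4.** *There are a compact, permutation-invariant neighbourhood $U$ of $\mathcal K$ and a $\delta_0>0$ with the following property. Suppose $f_1,\dots,f_L$ are within $\delta_0$ of $f$ in $C^1(U)$. Suppose each is the endpoint map of a family of paths within $\delta_0$ of the model paths, after linear rescaling of time.*

*Then for every word of length $L$, the equations*

$$f_i(w^i)=w^{i+1}\quad(1\le i\le L),\qquad w^{L+1}=\pi w^1,$$

*where $\pi$ is the permutation of the word, have a unique solution in a fixed small neighbourhood of the model orbit. This solution is nondegenerate, and all $w^i$ lie in the interior of $U$. The concatenated path is collision-free, stays in the interior of $D$, and has the braid type of the word.*

*Proof.* By hyperbolicity, the linearization of the equations along the model orbit has an inverse whose supremum norm is bounded independently of the word and of $L$. The contraction principle gives the solution, within $O(\delta_0)$ of the model orbit.

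By compactness, the model strands keep a uniform distance from each other and from $\partial D$. For small $U$ and $\delta_0$, the same is true of all the paths in the statement. Linear interpolation with the model is then an isotopy of closed braids. ∎

## 4 Finding Periodic Orbits

### 4.1 Blocks

We shall assemble orbits from pieces, one for each letter. We first describe the action of one piece in the model (3).

Put $\tau_*=\upsilon T_0\in2\pi\mathbb Z$. For $(T,y,u)$ near $(T_0,-2\pi,0)$, consider the solution of (3) that runs in time $T$ from $Q=0$ to

$$Q=\big(\tfrac12(y+\tau_*),\ \tau_*,\ u\big).$$

Near the reference solution it is unique and nondegenerate. Indeed, two degrees of freedom move uniformly, and the travel time of a rotating pendulum has nonzero derivative with respect to its energy.

Let $e$ be the reference value of $h$, and let $g(T,y,u)=\int P\cdot dQ+(e-h)\,ds$ along this solution. Then

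$$dg=P(T)\cdot dQ+(e-h)\,dT,\qquad g=\frac{(Q_1-\chi\tau_*)^2}{2T(M_{11}-\chi M_{12})}-\frac{u^2}{2T}+g_0(T).\tag{6}$$

Here $M_{11}-\chi M_{12}<0$, and $dg_0/dT=e-h_p$, where

$$h_p=\frac{(Q_2')^2}{2M_{22}}-\eta\cos nQ_2 .$$

Since $M_{22}<0$, we have $dh_p/dT>0$. So the Hessian of $g$ is negative definite. Moreover $g_T=g_u=0$ at the reference point.

Choose a small box

$$X_0=\{|T-T_0|\le r,\ |u|\le r,\ |y+2\pi|\le r'\}$$

on which the following hold:

- The values $P(0)$ and $P(T)$ lie in the interior of a fixed closed ball on which $Q_2'>0$.
- The paths and time-$T$ maps of (5), with the corresponding $\psi$, meet the bounds of Lemma 4 with $\delta_0/2$.
- For each $y$, the maximum $G(y)$ of $g$ over $(T,u)$ is attained in the open square.

The last condition holds when $r'$ is small compared with $r$. The function $G$ is strictly concave. Fix $\delta>0$ such that

$$g(T,y,u)\le G(y)-5\delta\quad\text{if }|T-T_0|=r\text{ or }|u|=r,\tag{7}$$

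$$G(y)+G(\tilde y)\le2G\big(\tfrac{y+\tilde y}2\big)-5\delta\quad\text{if }|y-\tilde y|\ge r'/2.\tag{8}$$

From now on $\varepsilon>0$ is so small that, for each $y$, every $(T,u)$ within $2\pi\varepsilon/\Omega$ of the maximizer lies in the square and has $g>G(y)-\delta$.

Now consider a ring system with $k$ *marked* rings of common strength $\gamma\ge0$. Suppose an open part of its phase space has coordinates

$$(\psi,\tau,\theta_0,\dots,\theta_d)\in\mathbb T^{d+3},\qquad J=(J_\psi,J_\tau,J_0,\dots,J_d),\qquad w\in\mathbb C^k .$$

We require that the marked rings are at $\ell e^{i\psi}w_j$ for a constant $\ell>0$, and that $H$ is independent of $\psi$ and symmetric in the $w_j$. We also require that the symplectic form is the differential of

$$\lambda=J_\psi\,d\psi+J_\tau\,d\tau+\sum_{j=0}^dJ_j\,d\theta_j+\tfrac12\gamma\ell^2\sum_{j=1}^k\operatorname{Im}(\bar w_j\,dw_j).$$

When $\gamma=0$, the marked rings are passive, and $H$ and $\lambda$ refer to the other rings.

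A *block* is a solution on $[0,t]$ along which $\tau$ goes from $0$ to $\tau_*$. Superscripts $-$ and $+$ denote its initial and final values. Its *data* are $\xi=(t,y,\Theta_0,\dots,\Theta_d)$, where $y$ and $\Theta_j$ are the real increments of $\psi$ and $\theta_j$. Given constants $\nu>0$, $\omega_j$ and $W_j>2\pi$, put

$$T=\varepsilon t,\qquad u=\nu\,(y+2\Theta_0-\tau_*-2\Omega t),$$

$$X=\{\xi:\ (T,y,u)\in X_0,\ \ |\Theta_j-\omega_jt|\le W_j\ \text{ for }1\le j\le d\}.$$

The set $X$ is compact and convex. We call the system *admissible* if these constants, and further constants $c_\psi,c_j,E$, can be chosen so that the following four conditions hold.

**(A1)** For each $(\theta^-,\xi,w^-)\in\mathbb T^{d+1}\times X\times U$ there is a block with these values, depending smoothly on them. The derivative of its angle increments with respect to $J^-$, at fixed $t$, is invertible. The $w$-paths and the maps $w^-\mapsto w^+$ strictly meet the bounds of Lemma 4.

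**(A2)** All the values $J^\pm$ lie in the interior of a compact convex set on which $\partial H/\partial J_\tau>0$ whenever $\tau=0$ and $w\in U$.

**(A3)** At every point of $\mathbb T^{d+1}\times X\times U$, the covector

$$\alpha=(J_\psi^+-c_\psi)\,dy+\sum_{j=0}^d(J_j^+-c_j)\,d\Theta_j+(E-H)\,dt$$

satisfies $|(\varepsilon^{-1}\alpha-dg)(\xi'-\xi'')|<\delta$ for all $\xi',\xi''\in X$.

**(A4)** For $j\ge1$, we have $(J_j^+-c_j)(\Theta_j-\omega_jt)<0$ whenever $|\Theta_j-\omega_jt|\ge W_j-2\pi$.

These are open conditions on compact sets. None of them mentions a word or its length, which is why $N$ will not depend on $\beta$.

### 4.2 Loop Functional

**Proposition 5.** *Suppose an admissible system has $\gamma>0$, and let $\beta\in B_k$. Then there is a solution, made of blocks, that returns to its initial state up to a permutation of the marked rings. Along it each $w_j$ stays in the interior of $D$, and the points $\ell e^{i\psi}w_j$ trace a braid conjugate to $\beta$.*

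*Proof.* **The word.** Each $\Delta^{-2}\sigma_j$ is a product of inverse generators. So $\beta$ is $\Delta^{2m}$ times a word in the $\sigma_j^{-1}$, for some integer $m$. After padding with copies of $\beta_0$, we have

$$\beta=\Delta^{2(m-L)}\beta_{j_1}\cdots\beta_{j_L},$$

with $L\ge2$ so large that $2\pi|m|/L\le r'/2$. Put $Y=2\pi(m-L)$.

**The functional.** Choose arbitrary $(\theta^i,\xi^i)\in\mathbb T^{d+1}\times X$ for $1\le i\le L$. By (A1) and Lemma 4, they smoothly determine $L$ blocks whose $w$-paths join up and trace the word. Define

$$\Phi=\sum_{i=1}^L\left(\int_{\text{block }i}(\lambda-H\,dt)-c_\psi y^i-\sum_jc_j\Theta^i_j+Et^i\right).$$

The variation of the action along a solution consists only of boundary terms. The terms in $w$ cancel between consecutive blocks. They also cancel at the closure, because the marked strengths are equal. Thus

$$d\Phi=\sum_{i=1}^L\Big(\alpha^i+\sum_j(J_j^{i+}-J_j^{i-})\,d\theta^i_j\Big).\tag{9}$$

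Integrate (9) along a segment in $X$ and use (A3). If only $\xi^i$ is changed, the change in $\Phi/\varepsilon$ differs from the change in $g(\xi^i)$ by less than $\delta$.

**Matching the phases.** Given $y$ with $|y+2\pi|\le r'$, and any residues modulo $2\pi$ for $\Theta_0,\dots,\Theta_d$, there is a $\xi\in X$ with this $y$, these residues, and

$$g(\xi)>G(y)-\delta.\tag{10}$$

To see this, start from the maximizing $(T,u)$. At fixed $y$ and $u$ we have $\Theta_0=\Omega t+\text{const}$. Changing $T$ by at most $2\pi\varepsilon/\Omega$ therefore gives $\Theta_0$ the required residue. The other residues can be met because $W_j>2\pi$.

Hence the compact set defined by

$$\theta^{i+1}\equiv\theta^i+\Theta^i\pmod{2\pi}\quad(i\in\mathbb Z/L),\qquad\sum_iy^i=Y$$

is nonempty. Maximize $\Phi$ on this set.

**The maximum is interior.** There are three ways for some $\xi^i$ to lie on $\partial X$. Each allows a replacement that keeps the constraints and increases $\Phi$.

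- Suppose $(T^i,u^i)$ is on the boundary of the square. Replace $\xi^i$ by data satisfying (10), with the same $y^i$ and the same residues. By (7), $\Phi/\varepsilon$ increases by more than $3\delta$.
- Suppose $|y^i+2\pi|=r'$. The mean $Y/L$ is within $r'/2$ of $-2\pi$, so some $l$ has $|y^i-y^l|\ge r'/2$. Replace both $\xi^i$ and $\xi^l$ by data satisfying (10), with unchanged residues and with $y=(y^i+y^l)/2$. By (8), $\Phi/\varepsilon$ increases by more than $\delta$.
- Suppose $\Theta^i_j-\omega_jt^i=\pm W_j$ for some $j\ge1$. Change $\Theta^i_j$ by $\mp2\pi$. By (9) and (A4), $\Phi$ increases.

**The blocks join.** At an interior maximum, (9) vanishes on every variation that preserves the constraints.

Varying $t^i$ gives $H=E$ on each block. Transferring $y$ between blocks shows that the conserved quantity $J_\psi$ is the same on all of them. Varying $\theta^i_j$, with compensating changes in $\Theta_j^{i-1}$ and $\Theta_j^i$, gives $J_j^{(i-1)+}=J_j^{i-}$.

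Rotate the blocks so that $\psi$ is continuous. At each junction all coordinates except possibly $J_\tau$ now agree, and so does $H$. By (A2), $J_\tau$ agrees as well.

The blocks thus form one solution. It closes because $Y$ and $\tau_*$ are multiples of $2\pi$. The frame makes $m-L$ full turns, so in the fixed frame the braid is $\Delta^{2(m-L)}\beta_{j_1}\cdots\beta_{j_L}=\beta$, up to conjugacy. ∎

### 4.3 Four Rings and a Central Vortex

**Proposition 6.** *There is an admissible system with $\gamma=0$ and $d=1$ whose unmarked vortices are four rings and a central vortex, all of positive strength.*

*Proof.* We take two limits in succession.

**Step 1: a small fast ring.** For $(T,y,u)\in X_0$, take the corresponding solution of (3) and consider

$$\begin{aligned}Z'&=\frac{i(\gamma_0+\Omega\Gamma)}{\bar Z}-i\bar Z^{n-1}-i\psi'Z,\\ w'&=\frac{i\gamma_0}{\bar w}-i\bar w^{n-1}-i\psi'w+\frac{in\Gamma\,\bar w^{n-1}}{\bar w^n-\bar Z^n}.\end{aligned}\tag{11}$$

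These equations describe a ring $Z$ and a passive point $w$ in the field of a central vortex and the wave. For large $B$, put

$$\Gamma=B^{2n-2}/\Omega,\qquad Z=Bxe^{i\theta},\qquad\mu=B^{2-n}.$$

Then $ds/d\theta=\mu^2x^2(1+\mu x^n\cos n\theta+O(\mu^2))$, and

$$\begin{aligned}\frac{dx}{d\theta}&=-\mu x^{n+1}\sin n\theta\,(1+\mu x^n\cos n\theta)+o(\mu^2),\\ \frac{dw}{d\theta}&=-\frac{in\mu}{\Omega}x^{2-n}\bar w^{n-1}e^{in\theta}(1+\mu x^n\cos n\theta)+\mu^2x^2\Big(\frac{i\gamma_0}{\bar w}-i\bar w^{n-1}-i\psi'w\Big)+o(\mu^2).\end{aligned}$$

Here and below, remainders are estimated together with their derivatives on compact sets. The terms of order $\mu$ are removed by the substitution

$$x\mapsto x+\frac\mu n x^{n+1}\cos n\theta,\qquad w\mapsto w-\frac\mu\Omega x^{2-n}\bar w^{n-1}e^{in\theta}.$$

The terms of order $\mu^2$ in $dx/d\theta$ are then multiples of $\sin n\theta\cos n\theta$, which has mean zero. The first term of $dw/d\theta$ contributes the mean

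$$-\frac{in\mu^2}{\Omega}\left[\Big(\frac{2-n}{2n}+\frac12\Big)x^2\bar w^{n-1}-2x^{4-2n}|w|^{2n-4}w\right].$$

Apply Lemma 1 with small parameter $\mu^2$ and slow variables $(s,x,w)$. In the limit $x$ is constant, and

$$w'=\frac{i\gamma_0}{\bar w}-iA\bar w^{n-1}+\frac{2in}{\Omega}x^{2-2n}|w|^{2n-4}w-i\psi'w .$$

This is (5) when $x=x_*$, where $x_*^{2n-2}=4n/(n+1)$.

Put $\theta_1=\theta$ and prescribe its increment as

$$\Theta_1=\frac{T+v}{(\mu x_*)^2},\qquad|v|\le v_0 .$$

In the limit, the condition that the elapsed time equal $T$ has the nondegenerate solution $x^2=x_*^2T/(T+v)$.

Choose $v_0$ small, and then fix $B$ large. The boundary problem for (3) and (11) now has a nondegenerate solution $(P^-,x^-)$. Its $w$-paths and endpoint maps strictly meet the bounds of Lemma 4. Within $2\pi$ of either end of the range of $\Theta_1$, the sign of $x^+-x_*$ is opposite to that of $v$. The ring $Z$ stays outside a circle that encloses $D$.

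Nondegeneracy at fixed $\Theta_1$ is equivalent to nondegeneracy at fixed time, because $\theta'\ne0$.

**Step 2: three heavy rings.** Define $\ell$ by $nb_0\ell^{n-2}=\varepsilon$. Take rings 1 and 2 from Lemma 2, and a distant ring 3. Add a central vortex and a ring 4 with

$$\Gamma_0=\varepsilon\ell^2\gamma_0,\qquad\Gamma_4=\varepsilon\ell^2\Gamma,\qquad z_4=\ell e^{i\psi}Z .$$

In each interaction in (2) that involves ring 3 or ring 4, separate off the logarithm of the outer radius. This gives

$$H=H_{12}+C\log I_3+\Gamma_3\sum_{j=1,2}\Gamma_j\log\big|1-(z_j/z_3)^n\big|+\text{const}+O(\varepsilon^2\ell^4).\tag{12}$$

Here $I_3=\Gamma_3|z_3|^2/2$, and $C\sim\Omega\Gamma_3^2/2$ as $\Gamma_3\to\infty$.

The term $H_{12}$ is the two-ring Hamiltonian with central strength $\Gamma_0+n\Gamma_4$, which tends to zero. It is integrable. By Lemma 2 it has action-angle coordinates converging to those found there, and actions $(I_1^*,I_2^*)$ with frequencies exactly $(\Omega,2\Omega)$.

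Put $I_3^*=C/(2\Omega)$. The corresponding radius is $R_3\sim(\Gamma_3/2)^{1/2}$. Since $n\ge3$, we can choose $\Gamma_3\to\infty$ so that

$$q_0\Gamma_3R_3^{-n}=\eta\varepsilon^2 .$$

Put $\nu=\sqrt C/(2\Omega)$, which also tends to infinity. With $\varphi_3=\arg z_3$, use the angles

$$\psi=2\varphi_1-\varphi_2,\qquad\tau=\varphi_2-\varphi_3,\qquad\theta_0=\varphi_2-\varphi_1,\qquad\theta_1=\arg z_4-\psi .$$

This change is unimodular, and it determines conjugate actions $J$ that are linear in the old ones. Write

$$I_1=I_1^*+\varepsilon P_1,\qquad I_2=I_2^*+\varepsilon P_2,\qquad I_3=I_3^*+\varepsilon\nu P_3 .$$

The third term of (12) is $\varepsilon^2(V(\theta_0,\tau)+o(1))$, where $V=-(\eta/q_0)\operatorname{Re}(qe^{-in\varphi_3})$ is evaluated on the torus of Lemma 2. The mean of $V$ over $\theta_0$ is $-\eta\cos n\tau$.

Choose a periodic function $F(\theta_0,\tau)$ with $\Omega\,\partial_{\theta_0}F=V+\eta\cos n\tau$. Take $I+\varepsilon^2\partial_\varphi F$ as the new actions, and keep the notation $I$ and $P$. This change is canonical, and it gives

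$$H=H_*+\Omega(I_1+2I_2+2I_3)+\varepsilon^2\Big(\tfrac12P\cdot\widehat MP-\eta\cos n\tau+o(1)\Big),\tag{13}$$

with $H_*$ constant.

Let $s=\varepsilon t$. Let $Q_1$, $Q_2$ and $Q_3/\nu$ be the increments of $\varphi_1-\Omega t$, $\varphi_2-2\Omega t$ and $\varphi_3-2\Omega t$. Then $\tau=Q_2-Q_3/\nu$, and by (13) the equations for $(Q,P)$ converge to those of (3).

For a point $z=\ell e^{i\psi}w$, rings 1 to 3 contribute to $dw/ds$ the term

$$-\,i\,b_0^{-1}\,\overline{be^{in\psi}}\ \bar w^{n-1}+o(1).$$

Its limiting mean over $\theta_0$ is $-i\bar w^{n-1}$. The same holds for $Z$. By Lemma 1, the solution maps of the full system converge in $C^1$ to those of (3) and (11).

The data of a block prescribe $\Theta_1$ together with

$$2Q_1-Q_2=y,\qquad Q_2=\tau_*+u/\nu,\qquad Q_3=u .$$

This boundary problem converges to the one solved in Step 1. So (A1) and (A4) hold for small $\varepsilon$, with $\omega_1=\varepsilon/(\mu x_*)^2$ and $W_1=v_0/(\mu x_*)^2$. The constants $c$ are the values of the actions $J$ at $P=0$ and $x=x_*$. Condition (A2) follows from $\dot\tau=\varepsilon((\widehat MP)_2+o(1))$ and the choice of $X_0$.

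Finally, put $E=H_*+\Omega(I_1^*+2I_2^*+2I_3^*)+\varepsilon^2e$. Express $\alpha$ through the increments of the $\varphi_j$. The terms linear in $I$ in (13) cancel against the uniform parts of those increments. The action of ring 4 is $O(\varepsilon\ell^4)$, and the range of its increment does not depend on $\varepsilon$. Hence

$$\varepsilon^{-1}\alpha=P^+\cdot dQ+(e-h)\,dT+o(1)=dg+o(1),$$

uniformly in the bounded coordinates $(T,y,u,\Theta_1)$. This gives (A3). ∎

### 4.4 A Vortex Dimer

**Proposition 7.** *An admissible system with $\gamma>0$ remains admissible, with $d$ increased by one, after either of the following replacements:*

1. *an unmarked ring of strength $\Gamma'+\Gamma''$ is replaced by two rings of strengths $\Gamma',\Gamma''>0$;*
2. *a central vortex of strength $\Gamma''+n\Gamma'$ is replaced by a central vortex of strength $\Gamma''\ge0$ and a ring of strength $\Gamma'>0$.*

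*The new vortices can be kept arbitrarily close to the trajectories of the ones they replace.*

*Proof.* In the first case, let the old ring coordinate be the centre of vorticity of the new pair, and let $\zeta$ be their separation. The action conjugate to $\arg\zeta$ is

$$I=\frac{\Gamma'\Gamma''}{\Gamma'+\Gamma''}\,\frac{|\zeta|^2}{2}.$$

In the second case, let $\zeta$ be the coordinate of the new ring, with $I=\Gamma'|\zeta|^2/2$.

In both cases the symplectic form is the old one plus $dI\wedge d\arg\zeta$, and

$$H_{\rm new}=H_{\rm old}+C\log I+\text{const}+\mathcal R,\qquad C>0 .$$

The remainder $\mathcal R$ is smooth and $O(|\zeta|^2)$. In the first case the linear terms cancel because we expand about the centre of vorticity. In the second case $\mathcal R=O(|\zeta|^n)$.

Put $\theta_{d+1}=\arg\zeta-\psi$ and $J_{d+1}=I=\rho^2x$, and add $I$ to $J_\psi$. The coordinates then have the form required in Section 4.1. We have $\mathcal R=\rho^2\widetilde{\mathcal R}$, with $\widetilde{\mathcal R}$ smooth down to $\rho=0$. The old variables obey the old equations up to $O(\rho^2)$, while

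$$\dot x=-\partial_{\theta_{d+1}}\widetilde{\mathcal R},\qquad\dot\theta_{d+1}=\frac{C}{\rho^2x}+O(1).$$

Use $\theta_{d+1}$ as the independent variable. Treat $x$, the time and all the old variables as slow. Prescribe

$$\Theta_{d+1}=C(t+v)/\rho^2,\qquad|v|\le v_0,$$

with a new small constant $v_0$. By Lemma 1, in the limit $\rho\to0$ the variable $x$ is constant, the elapsed time is $x(t+v)$, and the old variables follow the old flow.

The limiting boundary problem is solved by $x=t/(t+v)$ and the old block. Its Jacobian is block triangular, and it is invertible by the old (A1). So (A1) holds for small $\rho$, with $\omega_{d+1}=C/\rho^2$ and $W_{d+1}=Cv_0/\rho^2$.

The old inequalities in (A4) persist. Condition (A2) holds on the product of the old convex set with $\{\frac12\le x\le2\}$. With $c_{d+1}=\rho^2$, the new inequality in (A4) follows from $x^+\to t/(t+v)$.

Shift $E$ by the constant part of $H_{\rm new}-H_{\rm old}$, including $C\log\rho^2$. Then

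$$\alpha_{\rm new}-\alpha_{\rm old}=C(x^+-1)\,d(t+v)-C\log x^+\,dt+o(1).$$

On differences of points of $X$ this is $O(v_0)+o(1)$. The old inequality (A3) is strict on a compact set, and $\varepsilon$ is fixed. So (A3) survives if we choose first $v_0$ and then $\rho$ small enough. ∎

## 5 Periodic Orbit Classification and Results

### 5.1 Proof of the Theorem

Fix the system of Proposition 6, and let $\Gamma_{\rm tot}=\Gamma_0+n(\Gamma_1+\dots+\Gamma_4)$.

We first perturb the strengths. Keep fixed the canonical transformation from $(\Gamma_j|z_j|^2/2,\arg z_j)$, $1\le j\le4$, to the coordinates of Section 4.3. Add $\frac12\gamma\ell^2\sum|w_j|^2$ to $J_\psi$. The equations then depend smoothly on all the strengths, including $\gamma$ near zero, because the blocks keep a positive distance from collisions. Admissibility therefore persists under small changes of the strengths.

Given a large $N$, put $\gamma=\Gamma_{\rm tot}/N$. Replace $\Gamma_1,\dots,\Gamma_4$ by their nearest multiples of $\gamma$, and then replace $\Gamma_0$ by

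$$N\gamma-n(k\gamma+\Gamma_1+\dots+\Gamma_4).$$

Every strength changes by $O(1/N)$, so the system is admissible for all $N\ge N_0(k,n)$. The ratio $\Gamma_0/\gamma$ is a large integer congruent to $N$ modulo $n$.

Suppose $N\equiv0$ or $1\pmod n$. By Proposition 7, replace the central vortex by a ring whose strength is a multiple of $\gamma$, leaving central strength $0$ or $\gamma$. Then split the unmarked rings, one at a time, until each has strength $\gamma$. After finitely many steps we have an admissible system of $N$ identical vortices. No braid has been chosen so far.

Given $\beta$, apply Proposition 5 and put $D(t)=\ell e^{i\psi(t)}D$. This disc contains the $k$ points $\ell e^{i\psi}w_j$ in its interior. The other vertices of the marked rings lie in its $n-1$ rotated copies, which are disjoint from it. The vortices coming from the central vortex are closer to the origin than $D(t)$, and all remaining vortices are farther away. This proves the theorem. ∎

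Taking $n=3$ covers every large $N\not\equiv2\pmod3$. More generally, the integers having a divisor in $[3,n]$ have density tending to one as $n\to\infty$. So for each $k$, the values of $N$ that realize all of $B_k$ have density one.

### 5.2 Allowed Braid Types

In the following corollaries, $N$ is any number allowed by the theorem for the relevant $k$. When $\beta$ is pure, every vortex returns to its own position at time $t_*$.

**Corollary 8.** *There are periodic orbits of $N$ identical vortices whose braids are not conjugate to positive braids.*

*Proof.* Take $\beta=\sigma_1^{-2j}\in B_2$ with $j\ge1$. The two inner vortices have linking number $-j$. All linking numbers of a positive pure braid are nonnegative, and conjugation only permutes them. ∎

Thus a single value of $N$ admits arbitrarily negative linking numbers.

**Corollary 9.** *Every pseudo-Anosov pure braid $\beta\in B_k$ occurs, with its own expansion factor, as a Thurston–Nielsen component of a periodic orbit of $N$ identical vortices. The orbit can be chosen so that its only pseudo-Anosov components are $n$ copies of $\beta$.*

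*Proof.* At each splitting, take the new separation much smaller than all the distances already present. Use the following reduction curves:

- the $n$ rotated copies of $\partial D(t)$;
- circles about the origin that separate the central cluster, these discs, and rings 4, 1, 2 and 3 from one another;
- a small circle about each vortex that was split.

Outside the $n$ discs, each component consists either of a revolving pair, or of a rotating regular polygon with possibly one central member. These components have finite order. Each of the $n$ discs carries $\beta$. ∎

Smith calls a braid *topologically chiral* if it is not conjugate to its image under reflection combined with time reversal. This operation reverses the braid word and then conjugates it by the half twist.

**Corollary 10.** *There are topologically chiral periodic orbits of $N$ identical vortices.*

*Proof.* Take $\beta=\sigma_1^2\sigma_2^{-2}\sigma_1^4\sigma_2^{-4}$. Under the isomorphism $B_3/\langle\Delta^2\rangle\cong PSL_2(\mathbb Z)$, the braids $\sigma_1$ and $\sigma_2^{-1}$ become

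$$\mathsf R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\mathsf L=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

A positive word containing both letters is hyperbolic, so $\beta$ is pseudo-Anosov. Two such words are conjugate exactly when they agree up to cyclic rotation.

In $\mathsf R^2\mathsf L^2\mathsf R^4\mathsf L^4$, the run $\mathsf R^4$ is followed by $\mathsf L^4$. In the reversed word it is followed by $\mathsf L^2$. So $\beta$ is not conjugate to its reverse, even modulo full twists.

A conjugacy of braids matches their pseudo-Anosov components, up to conjugacy and boundary twists. For the orbit of Corollary 9, all these components are copies of $\beta$. For its reflected and time-reversed image, all are copies of the reverse of $\beta$. The two braids are therefore not conjugate. ∎

## 6 Future Work and Conclusions

The catalogue in [1] suggested that the common sense of rotation of identical vortices strongly restricts their braids. For a fixed, sufficiently large number of vortices, an isolated group can nevertheless perform every braid on its strands. The negative crossings come from a resonance: both heavy rings turn counterclockwise, while the wave they generate turns clockwise.

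The threshold $N_0(k,n)$ comes from a chain of limits, and we have not estimated it. In particular, we do not decide whether all periodic orbits of four identical vortices are positive, and the least $N$ for which positivity fails is unknown. The congruence condition on $N$ comes from the ring symmetry. Removing it would require control of the modes that break this symmetry.
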